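# A short proof that plentiful items can be allocated without envy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the allocation of a multiset of indivisible items of $t$ types among $n$ agents with additive valuations. Group the agents by valuation, and let $r$ be the gcd of the group sizes. Gorantla, Marwaha, and Velusamy proved that a complete envy-free allocation exists once the number of items of every type is a multiple of $r$ and exceeds some threshold. We give:

1. *A short proof of this theorem.* It rounds one explicit vector per group and splits the leftover equally. It uses only Bézout's identity and the Cauchy–Schwarz inequality.
2. *A threshold of optimal order.* A refinement shows that $14n^2/(r\tau)$ items of each type suffice, where $\tau$ is the least total variation distance between the normalized valuations of two groups.

## 1 Introduction

An allocation is *envy-free (EF)* if every agent likes their own bundle at least as much as anyone else's. With indivisible items this can be impossible, as two agents competing for a single item will find. Gorantla, Marwaha, and Velusamy [1] showed that, apart from a divisibility condition, the obstacle disappears when every item comes in sufficiently many copies. Their proof studies the integer points of a polytope. Gagushin, Mertzanidis, and Psomas [2] later found a simpler one, which rounds the solution of a linear program.

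In this paper, we prove the theorem by writing the allocation down directly. The whole proof is in Section 2.1. We first fix notation and state the results.

### 1.1 Setup

A *bundle* is a vector $x\in\mathbb Z_{\ge0}^t$ whose $a$-th coordinate counts items of type $a\in[t]$. The multiset to be allocated is $m\in\mathbb Z_{\ge 0}^t$. Inequalities and congruences between vectors are coordinatewise, and $\mathbf 1$ is the all-ones vector.

An *additive valuation* is a nonzero vector $v\in\mathbb R_{\ge0}^t$, which gives the bundle $x$ the value $v\cdot x$. Two valuations are *identical* if one is a positive multiple of the other, and *distinct* otherwise. Rescaling a valuation does not affect envy.

The $n$ agents form $d$ groups. Group $i$ consists of $n_i\ge1$ agents with valuation $v_i$, and $v_1,\dots,v_d$ are pairwise distinct. Throughout,
$$r:=\gcd(n_1,\dots,n_d),\qquad q:=n/r\in\mathbb N .$$
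An *allocation* gives each agent a bundle so that the $n$ bundles sum to at most $m$. It is *complete* if they sum to $m$.

### 1.2 Our results

#### 1.2.1 Result 1: A short proof of EF with enough items

Our main contribution is a new proof of the following theorem.

**Theorem 1.1** ([1, Theorem 1.3]). *For any pairwise distinct additive valuations and any group sizes, there is a $\mu\in\mathbb N$ such that every $m\ge\mu\mathbf 1$ with $m\equiv0\pmod r$ has a complete EF allocation.*

If some agent shares their valuation with nobody, then $r=1$ and the congruence is vacuous. This gives [1, Theorem 1.2].

The idea is as follows. Items that are split equally create no envy. So it is enough to find a *partial* EF allocation, of size bounded independently of $m$, whose leftover is divisible by $n$. We start each group at its favorite point on a sphere of radius $K$, which it prefers to the other groups' points by a margin proportional to $K$. Bézout's identity tells us which residues modulo $q$ the bundles should have. Rounding to those residues costs an amount independent of $K$, so a large $K$ absorbs it.

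The simplification comes from choosing the residues *before* rounding. Every coordinate can then be rounded on its own, and nothing has to be repaired afterwards.

#### 1.2.2 Result 2: A threshold of optimal order

Suppose $d\ge2$. Let $\delta\in(0,\pi/2]$ be the least angle between two of $v_1,\dots,v_d$, and set
$$p_i:=\frac{v_i}{\|v_i\|_1},\qquad \tau:=\min_{i\ne j}\tfrac12\|p_i-p_j\|_1\in(0,1].$$
The short proof already gives $\mu=O(n^2\sqrt t/(r\delta^2))$. Two further lemmas, which Theorem 1.1 does not need, give the following.

**Theorem 1.2.** *For $d\ge2$, Theorem 1.1 holds with $\mu=\lceil 14n^2/(r\tau)\rceil$. This is $O(n^2\sqrt t/(r\delta))$.*

The bound in terms of $\delta$ was proved in [1] when $d=2$ or $t=2$. In Section 2.2.2 we check that the order $n^2/(r\tau)$ cannot be improved in the worst case.

### 1.3 Future questions

1. In terms of the angle, the lower bound of [1] is $\Omega(n^2/(r\delta))$. Is the factor $\sqrt t$ in Theorem 1.2 necessary?
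2. We give all members of a group the same bundle, which forces $m\equiv 0\pmod r$. Can the method be adapted to identify the valuations for which this condition may be dropped, as asked in [1]?

### 1.4 Related work

We know of two earlier proofs of Theorem 1.1, and we borrow from both.

The proof in [1] passes to the differences between bundles of consecutive groups. It shows that the resulting polytope has positive volume by ordering the groups along a generic line through a hyperplane arrangement. Scaling and containment lemmas then place a large cube in the polytope, and a Bézout argument finds a point of the cube that meets the congruences. From [1] we take the use of one bundle per group and of Bézout's identity modulo $n/r$.

The proof in [2] defines a complete fractional allocation, the Relative Norm mechanism, and uses it to bound the optimum of a linear program. It rounds a basic optimal solution in three phases, using Brauer's bound for the Frobenius coin problem to redistribute items. It then controls how the normalized valuations change with the multiplicities. The resulting threshold is $O(tn^3/(r\delta^2))$ in their dissimilarity parameter $\delta$. They also obtain a bound free of $t$ for singleton groups, and results for chores and cake cutting, which we do not address.

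From [2] we take the idea of allocating in proportion to the Euclidean-normalized valuation, which is also the idea behind the spherical scoring rule [3]. We need neither the linear program, the phased rounding, the Frobenius bound, nor a normalization that depends on $m$.

The observation that an equal split of the leftover preserves envy margins is standard. It underlies the containment lemma of [1], and Garg, Narayan, and Shen [4] use it for fractional allocations. Strictly envy-free divisions of a cake are treated by Barbanel [5]. Bentert et al. [6] remove envy between pairs of agents with distinct valuations by adding goods from an unlimited supply, and our Lemma 2.1 is a pairwise construction in a similar spirit.

The paper [1] also contains a separate result on EFX allocations for two types of items. We do not treat it here; see [7] for later work.

## 2 Complete EF allocations from plentiful items

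### 2.1 Proof of Theorem 1.1

Scale the valuations so that $\|v_i\|_2=1$. They are distinct unit vectors, so there is a $\gamma>0$ with $v_i\cdot v_j\le1-\gamma$ for all $i\ne j$. Put
$$K:=q\sqrt t/\gamma,\qquad \mu:=\lceil n(K+q)\rceil .$$

Let $m\ge\mu\mathbf 1$ with $m\equiv0\pmod r$. By Bézout's identity in each coordinate, there are $y_1,\dots,y_d\in\mathbb Z^t$, possibly with negative entries, such that $\sum_i n_iy_i=m$. Round each coordinate of $Kv_i$ up to the first integer congruent modulo $q$ to the same coordinate of $y_i$. This gives bundles $x_i$ with
$$x_i\equiv y_i\pmod q,\qquad Kv_i\le x_i\le Kv_i+q\mathbf 1 .$$

Give $x_i$ to every agent in group $i$. Nobody is envious: members of a group hold the same bundle, and since $v_i\cdot\mathbf 1\le\sqrt t$, for $i\neq j$ we have
$$v_i\cdot x_j\ \le\ K(1-\gamma)+q\sqrt t\ =\ K\ \le\ v_i\cdot x_i .$$

The leftover is
$$m-\sum_i n_ix_i=\sum_i n_i(y_i-x_i).$$
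The left side is nonnegative because $x_i\le(K+q)\mathbf 1$. The right side is divisible by $rq=n$, because $r$ divides $n_i$ and $q$ divides $y_i-x_i$. Split the leftover equally among the $n$ agents. The allocation is now complete, and by additivity it is still EF. $\qquad\blacksquare$

### 2.2 Bounds on $\mu$

Let $d\ge2$. Taking $\gamma=1-\cos\delta$ above gives $\mu=O(n^2\sqrt t/(r\delta^2))$. The rest of the paper concerns only the improvement of this bound.

#### 2.2.1 Upper bound on $\mu$ for all $d$ and $t$

We keep the same plan and make two replacements. The first replaces the sphere by points whose margin is linear in the distance between valuations.

**Lemma 2.1.** *There are $w_1,\dots,w_d\in[0,2d-1]^t$ such that $p_i\cdot w_i\ge p_i\cdot w_j+\tau$ for all $i\ne j$.*

The second reduces the rounding error from $q$ to $O(q/d)$. It appears in [1], credited there to earlier work, with the constant $7$ in place of $3$.

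**Lemma 2.2.** *For every multiple $c$ of $r$, there are integers $Y_1,\dots,Y_d$ with $|Y_i|\le3q/d$ and $\sum_i n_iY_i\equiv c\pmod n$.*

We first deduce the theorem and then prove both lemmas.

*Proof of Theorem 1.2.* Put $E:=7q/d$ and $K:=E/\tau$. Let $m\ge (14n^2/(r\tau))\mathbf 1$ with $m\equiv0\pmod r$.

Round $Kw_i+(3q/d)\mathbf 1$ up to an integer vector $z_i$. Each coordinate of $m-\sum_in_iz_i$ is a multiple of $r$. By Lemma 2.2, we can therefore change each coordinate of each $z_i$ by at most $3q/d$ to obtain integer vectors $x_i$ with $\sum_in_ix_i\equiv m\pmod n$. Since $q\ge d$, we have $6q/d+1\le E$, and so
$$Kw_i\le x_i\le Kw_i+E\mathbf 1 .$$

Give $x_i$ to every agent in group $i$. For $i\ne j$, Lemma 2.1 and $p_i\cdot\mathbf 1=1$ yield
$$p_i\cdot x_j\le K(p_i\cdot w_i-\tau)+E=K\,p_i\cdot w_i\le p_i\cdot x_i .$$
Every coordinate of $x_i$ is at most $(2d-1)K+E\le2dK=14n/(r\tau)$. Hence the leftover is nonnegative. It is divisible by $n$, and splitting it equally gives a complete EF allocation.

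For the bound in terms of $\delta$, note that the distance from $p_i$ to the line spanned by $p_j$ is at least $\|p_i\|_2\sin\delta$. Thus
$$\|p_i-p_j\|_1\ge\|p_i-p_j\|_2\ge\|p_i\|_2\sin\delta\ge\frac{\sin\delta}{\sqrt t},$$
and $1/\tau\le2\sqrt t/\sin\delta=O(\sqrt t/\delta)$. $\qquad\blacksquare$

*Proof of Lemma 2.1.* Let $s_{jk}\in\{0,1\}^t$ indicate the coordinates in which $p_j$ strictly exceeds $p_k$, and define
$$w_j:=\sum_{k=1}^d\bigl(s_{jk}+(1-p_k\cdot s_{jk})\mathbf 1\bigr).$$
Every summand lies in $[0,2]^t$, and the one with $k=j$ equals $\mathbf 1$. So $w_j\in[0,2d-1]^t$. Moreover,
$$p_i\cdot(w_i-w_j)=\sum_{k=1}^d(p_i-p_k)\cdot(s_{ik}-s_{jk}).$$
Each term is nonnegative, because $s_{ik}$ maximizes $(p_i-p_k)\cdot s$ over $s\in\{0,1\}^t$. Since $s_{jj}=0$, the term with $k=j$ equals $(p_i-p_j)\cdot s_{ij}=\frac12\|p_i-p_j\|_1\ge\tau$. $\qquad\blacksquare$

*Proof of Lemma 2.2.* We use the classical argument that bounds the diameter of a graph in terms of its minimum degree (see [8]). Let $\sigma_k:=n_1+\dots+n_k$, with $\sigma_0=0$. Form a graph on the $q$ multiples of $r$ modulo $n$, joining two distinct vertices when they differ by some $\pm\sigma_k$. It is connected, since the numbers $n_k=\sigma_k-\sigma_{k-1}$ generate $r\mathbb Z$. Every closed neighborhood has at least $d$ vertices, since $\sigma_0,\dots,\sigma_{d-1}$ are distinct modulo $n$.

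Take a shortest path from $0$ to $c$, of length $\ell$. Its vertices at positions $0,3,6,\dots$ have disjoint closed neighborhoods, and there are more than $\ell/3$ of them. Hence $\ell\le3q/d$. The path expresses $c$ modulo $n$ as a sum of $\ell$ terms $\pm\sigma_k$, and each $n_i$ occurs at most once in each term. Collecting coefficients gives $|Y_i|\le\ell$. $\qquad\blacksquare$

#### 2.2.2 Lower bound on $\mu$

The following is a variant of the two-group example of [1], expressed in terms of $\tau$.

**Theorem 2.3.** *Let $t\ge2$, let $r<n$ be a positive divisor of $n$, and let $\tau\in(0,1/8)$ be irrational. There is an instance with these parameters for which every $\mu$ satisfying Theorem 1.1 exceeds $n^2/(32r\tau)$.*

*Proof.* Take $n_1=n-r$, $n_2=r$, and
$$p_1=(1-2\tau,2\tau,0,\dots,0),\qquad p_2=(1-\tau,\tau,0,\dots,0).$$
Given a valid $\mu$, choose $m\ge\mu\mathbf 1$ divisible by $r$, with $m_1\equiv-r\pmod n$ and $m_2<\mu+r$. Consider a complete EF allocation of $m$.

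Members of a group must receive bundles of equal value. As $\tau$ is irrational, all members of group $i$ hold the same number $x_{i,a}$ of items of type $a$, for $a=1,2$. With $\xi_a:=x_{1,a}-x_{2,a}$, envy-freeness gives
$$(1-2\tau)\xi_1+2\tau\xi_2\ge0,\qquad(1-\tau)\xi_1+\tau\xi_2\le0 .$$
Subtracting twice the second expression from the first shows that $\xi_1\le0$. Also, $m_1=nx_{1,1}-r\xi_1$ gives $\xi_1\equiv1\pmod q$, so $\xi_1\le1-q$. The first inequality now gives $\xi_2\ge(q-1)/(4\tau)$. Therefore
$$\mu+r>m_2\ge(n-r)\xi_2\ge\frac{(n-r)^2}{4r\tau}.$$
Since $r\le n-r$ and $\tau<1/8$, the term $r$ is at most half of the right side. Hence $\mu>(n-r)^2/(8r\tau)\ge n^2/(32r\tau)$. $\qquad\blacksquare$

## References

[1] P. Gorantla, K. Marwaha, and S. Velusamy. Fair allocation of a multiset of indivisible items. *SODA*, 2023. arXiv:2202.05186.

[2] E. Gagushin, M. Mertzanidis, and A. Psomas. On the existence of fair allocations for goods and chores under dissimilar preferences. arXiv:2511.03810, 2025.

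[3] T. Gneiting and A. E. Raftery. Strictly proper scoring rules, prediction, and estimation. *Journal of the American Statistical Association* 102:359–378, 2007.

[4] J. Garg, V. V. Narayan, and Y. E. Shen. Designing truthful mechanisms for asymptotic fair division. arXiv:2512.10892, 2025.

[5] J. B. Barbanel. *The Geometry of Efficient Fair Division*. Cambridge University Press, 2005.

[6] M. Bentert, R. Bredereck, E. Deltl, P. Jain, and L. Kellerhals. How to resolve envy by adding goods. arXiv:2508.08682, 2025.

[7] V. Davidiuk, Y. Dementiev, A. Ignatiev, and D. Sagunov. EFX and PO allocation exists for two types of goods. arXiv:2601.03438, 2026.

[8] P. Erdős, J. Pach, R. Pollack, and Z. Tuza. Radius, diameter, and minimum degree. *Journal of Combinatorial Theory, Series B* 47:73–79, 1989.
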